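# Bounded fractionality and Lovász extensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kolmogorov proved that the totally half-integral relaxations of pseudo-boolean functions are exactly the Lovász extensions of bisubmodular functions. We obtain a characterization for any number of labels and any finite set of fractional values, with hard constraints allowed. Let the variables range over a polytope $Q$, and let $S\subseteq Q$ be finite. First, we show that all sums formed from a family of convex functions have their vertices in powers of $S$ if and only if all members of the family are Lovász extensions with respect to one threshold rounding into $S$. Second, if the functions are finite-valued or $Q$ is a segment, this rounding can be taken from an ordered triangulation of $Q$. In general it cannot. Finally, we weaken the hypothesis of Kolmogorov's theorem itself: it is enough to impose two constraints at a time, and one is not enough.

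## 1 Introduction

A convex function $f:[0,1]^n\to\mathbb R$ is *half-integral* if it is polyhedral and the extreme points of its epigraph lie above $\{0,\frac12,1\}^n$. It is *totally half-integral* if this remains true under every set of constraints of the types $x_i=x_j$, $x_i=1-x_j$ and $x_i=\gamma$ with $\gamma\in\{0,\frac12,1\}$. Kolmogorov [12, Theorem 3] showed that these functions are precisely the Lovász extensions of bisubmodular functions. He introduced the notion because relaxations are built term by term, so half-integrality has to survive summation.

We ask which relaxations have *bounded* fractionality under summation. Fix a polytope $Q\subset\mathbb R^d$. The pseudo-boolean case is $Q=[0,1]$, and a simplex corresponds to several labels.

**Definition 1.** *A* term *is a proper lower semicontinuous convex function $f:Q^n\to\mathbb R\cup\{\infty\}$. A* language *$\Gamma$ is a set of terms. An* instance *is a function $F:Q^N\to\mathbb R\cup\{\infty\}$ that is a finite, possibly empty, sum of expressions $f(x_{i_1},\dots,x_{i_n})$ with $f\in\Gamma$; indices may repeat. A* vertex *of $F$ is a point $\boldsymbol x$ such that $(\boldsymbol x,F(\boldsymbol x))$ is an extreme point of the epigraph. For a finite set $S\subseteq Q$, the language is* $S$-integral *if all vertices of every instance lie in $S^N$.*

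We identify a constraint with the term that equals $0$ where the constraint holds and $\infty$ elsewhere.

**Definition 2.** *(a) A* threshold rounding *$\rho$ into $S$ assigns to each $x\in Q$ an ordered list $s_0,\dots,s_m$ of affinely independent points of $S$ such that $x=\sum_j\lambda_js_j$ with $\lambda_j>0$ and $\sum_j\lambda_j=1$. For $\theta\in[0,1)$ put*

$$\rho_\theta(x)=s_j\qquad\text{if}\quad \lambda_0+\dots+\lambda_{j-1}\le\theta<\lambda_0+\dots+\lambda_j .$$

*(b) A term $f$ is a* Lovász extension with respect to $\rho$ *if*

$$f(x_1,\dots,x_n)=\int_0^1 f(\rho_\theta(x_1),\dots,\rho_\theta(x_n))\,d\theta\qquad\forall\,\boldsymbol x\in Q^n. \tag{1}$$

*(c) An* ordered triangulation *of $Q$ is a triangulation with a linear order on the vertices of each simplex, compatible with passing to faces. Its rounding assigns to $x$ the ordered vertices of the smallest simplex containing $x$.*

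The segment $[0,1]$, ordered either way, gives the classical Lovász extension [15]. Splitting it at $\frac12$ and putting $\frac12$ first in both halves gives the extension of bisubmodular functions [17].

In section 2 we prove that formula (1) is the only source of bounded fractionality. In section 3 we determine when the rounding can be taken from a triangulation. In section 4 we list the maximal pseudo-boolean languages for each denominator, and prove Kolmogorov's theorem under an optimal bound on the number of constraints.

### 1.1 Applications

In energy minimization one chooses a relaxation for each kind of term and then adds them over a large graph. Our results describe all choices that keep the vertices in a prescribed finite set. For finitely many finite-valued rational polyhedral terms and rational $Q$ and $S$, they also give a finite test for $S$-integrality. There are finitely many ordered triangulations with vertices in $S$, and for each of them (1) says that $f$ is affine on the simplices of the standard product triangulation of $Q^n$.

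### 1.2 Related work

**Half-integrality** Roof duality is due to Hammer, Hansen and Simeone [6]. Its higher-order versions were developed in [12, 11], and the characterization in [12] is the closest earlier result. Discrete multi-label relaxations based on $k$-submodular functions appear in [10]. They live on products of stars rather than on polytopes.

**Discrete convexity** Many classes are known to have convex Lovász extensions. They include submodular [15], bisubmodular [17], skew bisubmodular [8], L$^\natural$-convex [16] and UJ-convex [5] functions. Hirai [7] unified them on oriented graphs, and Iwamasa [9] treats the classical root systems. These works fix the underlying complex, whereas we derive it from integrality. Danilov and Koshevoy [3] classify the classes of discrete convexity in a fixed lattice by pure systems. Our languages have terms of all arities and need no translation invariance.

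**Valued constraints** Languages solved exactly by the basic LP relaxation are characterized by fractional polymorphisms [13]. The case of theorem 7 in which $Q$ is a simplex and $S$ is its vertex set is close to known results on conservative finite-valued languages [14, 13]. From this area we borrow the use of definable relations and their congruences. Rounding with a common threshold is classical; see e.g. [1].

## 2 Bounded fractionality and threshold roundings

Our main result is the following.

**Theorem 3.** *Let $S\subseteq Q$ be finite. A language $\Gamma$ is $S$-integral if and only if there is a threshold rounding $\rho$ into $S$ such that every $f\in\Gamma$ is a Lovász extension with respect to $\rho$.*

Suppose that such a rounding exists. Then (1) holds for every instance $F$. So each point $(\boldsymbol x,F(\boldsymbol x))$ of the epigraph is a convex combination of points of the epigraph above $S^N$, and $\Gamma$ is $S$-integral. For the converse, assume from now on that $\Gamma$ is $S$-integral.

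**Relations** A nonempty epigraph of an instance $F$ is the convex hull of its extreme points plus the vertical ray [18, Theorem 18.5]. Hence $F$ is polyhedral. Its *cells* are the sets $\arg\min(F-\ell)$ with $\ell$ linear. They form a polyhedral subdivision of the domain of $F$, and $F$ is affine on each of them.

A *relation* is the empty set or the image of a cell of an instance under a map $\boldsymbol x\mapsto(x_{i_1},\dots,x_{i_n})$. Relations have the following properties.

- They are polytopes with vertices in $S^n$, so there are finitely many of each arity.
- Faces of relations are relations.
- A set defined from relations and equalities by conjunctions and existential quantifiers is a relation.

For the last property, note that products of cells are cells of sums. Also, a nonempty intersection of a cell with $\{x_i=x_j\}$ is a cell of the instance in which $x_i$ and $x_j$ are identified.

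If every $\rho_\theta$, applied coordinatewise, maps each cell of $f$ into itself, then (1) holds on the domain of $f$. Outside the domain it holds by Jensen's inequality. It therefore suffices to find a rounding that preserves all relations.

**Factors** Fix $p\in Q^n$ and let $P$ be the smallest relation containing $p$. Then $p$ lies in the relative interior of $P$.

Let $A$ be a space of affine functions on $P$ that contains the constants $\mathbb R$. Write $z\equiv_Az'$ if all functions in $A$ agree at $z$ and $z'$. We call $A$ a *factor* if $\equiv_A$, as a subset of $P\times P$, is a relation. There are finitely many factors. They include $\mathbb R$, the space of all affine functions, and the space $A_i$ of affine functions of the coordinate $z_i\in Q$.

The quotient polytope of $P$ by $\equiv_A$ is denoted $P_A$, and the image of $z$ in it is $z_A$. The affine functions on $P_A$ are the elements of $A$. By linear algebra,

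$$\operatorname{aff}P_{A+C}=\{(y,y')\in\operatorname{aff}P_A\times\operatorname{aff}P_C \mid y,y'\text{ agree on }A\cap C\}. \tag{2}$$

**Lemma 4.** *(a) If a relation $W\subseteq P\times P$ coincides with $\equiv_A$ near $(p,p)$, then $A$ is a factor.*

*(b) If $A$ is a factor and $\varphi$ is affine, then $\varphi_A(z)=\min\{\varphi(u)\mid u\in P,\ u\equiv_Az\}$ belongs to $A$. In particular, faces of $P$ map onto faces of $P_A$.*

*(c) The factors form a distributive lattice under $+$ and $\cap$.*

*Proof.* (a) By convexity, $W$ is contained in $\equiv_A$, has the same affine hull, and has $(p,p)$ in its relative interior. The relation $\{z\mid(z,z)\in W\}$ contains $p$, so it equals $P$. Hence $(z,z)\in\operatorname{relint}W$ for all $z\in\operatorname{relint}P$.

The compositions $W\subseteq W\circ W\subseteq\cdots$ are relations, so they stabilize at some $W^*$. If $z\equiv_Az'$ are points of $\operatorname{relint}P$, short steps along the segment between them show that $(z,z')\in W^*$. Such pairs are dense in $\equiv_A$, so $W^*$ equals $\equiv_A$.

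(b) The function $\varphi_A$ is convex on $P_A$. Let $a\in A$ be a minorant that is tight at $p_A$, and let $G$ be the face $\{\varphi=a\}$ of $P$. The relation $\{z\in P\mid\exists u\in G:\ u\equiv_Az\}$ contains $p$, so it equals $P$. Thus $\varphi_A=a$. The image of $\arg\min\varphi$ is the face $\arg\min\varphi_A$.

(c) The intersection of $\equiv_A$ and $\equiv_C$ is $\equiv_{A+C}$. Their composition coincides with $\equiv_{A\cap C}$ near $(p,p)$. So, by (a), the factors form a lattice of subspaces, which is modular.

If it is not distributive, it contains a five-element diamond [2]. Pass to annihilators in the direction space of $P$. We obtain subspaces $K_1,K_2,K_3$ with all pairwise intersections equal to $K_0$ and all pairwise sums equal to $K\ne K_0$, and each condition $z-z'\in K_j$ is a relation on $P$. Identify $K/K_0$ with $Y\oplus Y$ so that $K_1,K_2,K_3$ become $Y\oplus0$, $0\oplus Y$ and the diagonal. We use von Staudt's construction of addition. Consider the triples $(z,z',z'')\in P^3$ for which there are $u,u'\in P$ with

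$$z'-z,\ u'-u,\ z''-z\in K_1,\qquad u-z',\ z''-u'\in K_2,\qquad u-z,\ u'-z'\in K_3 .$$

If $z'-z=(y,0)$ modulo $K_0$, these conditions say that $u-z$, $u'-z$ and $z''-z$ equal $(y,y)$, $(2y,y)$ and $(2y,0)$. Iterating, we get for each $k$ a relation that forces $z''-z=2^k(z'-z)$ modulo $K_0$. It contains $(p,p+v,p+2^kv)$ for all sufficiently small $v\in K_1$. These are infinitely many relations of arity $3n$, a contradiction. □

A factor $A\ne\mathbb R$ is *irreducible* if the sum $A^-$ of the factors properly contained in it differs from $A$. Every factor is the sum of $\mathbb R$ and the irreducible factors it contains. By distributivity, an irreducible factor contained in a sum of factors is contained in one of the summands. Consequently every factor $D\ne\mathbb R$ has a *splitting*

$$D=A+C,\qquad A\cap C=A^-,\qquad C\ne D. \tag{3}$$

Here $A$ is a maximal irreducible factor in $D$, and $C$ is the sum of $\mathbb R$ and the other irreducible factors in $D$.

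**Sliders** Call an irreducible factor $A$ *thin* if $\dim A=\dim A^-+1$. By lemma 4(b), $P_A$ is then described over $P_{A^-}$ by $0\le t\le w$, with $t\in A\setminus A^-$ and $w\in A^-$. We normalize so that $w(p)=1$. This determines $w$ and leaves two choices, $t$ and $\bar t=w-t$. We call them the *sliders* of $A$.

For sliders $t,t'$ of thin factors $A,A'$, write $t\approx t'$ if $A^-=A'^-=:B$, the functions $w$ are the same, and both sets

$$\{(z,z')\mid z\equiv_Bz',\ t(z)\le t'(z')\},\qquad \{(z,z')\mid z\equiv_Bz',\ t(z)\ge t'(z')\} \tag{4}$$

are relations. This notion is symmetric, and it is transitive by composition. Moreover, $t\approx t'$ implies $\bar t\approx\bar t'$.

We never have $t\approx\bar t$. Otherwise $P$ would be the union of the two smaller relations $\{t\le w/2\}$ and $\{t\ge w/2\}$, one of which contains $p$. We can therefore declare one slider of each thin factor *positive*, in such a way that $\approx$ relates positive sliders only to positive sliders.

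**Lemma 5.** *Let $D$ be a factor. Each facet of $P_D$ is defined by an inequality $\varphi\ge0$ of one of two kinds:*

*(i) $\varphi$ belongs to an irreducible factor contained in $D$;*

*(ii) $\varphi=t'-t$, where $t\approx t'$ are sliders of thin factors contained in $D$.*

*Proof.* We use induction on $\dim D$. Take a splitting (3) and put $B=A^-$. Let $\varphi\in D$ define a facet $G_D$ of $P_D$, and let $G=\{z\in P\mid\varphi(z)=0\}$. The functions in $D$ that vanish on $G$ are the multiples of $\varphi$.

If $\varphi\in A$, we are done. If $\varphi\in C$, it defines a facet of $P_C$ and induction applies. Otherwise no nonzero function in $A$ or $C$ vanishes on $G$. By lemma 4(b), $G$ then maps onto $P_A$ and onto $P_C$. Write $\varphi=a-c$ with $a\in A\setminus B$ and $c\in C\setminus B$.

We first show that $B+\mathbb Ra$ is a factor. The relation

$$W=\{(z,z')\mid\exists u,u'\in G:\ u\equiv_Az,\ u'\equiv_Az',\ u\equiv_Cu'\}$$

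is contained in $\equiv_{B+\mathbb Ra}$. In the coordinates (2), choose a point $(p_A,q)\in\operatorname{relint}G_D$. For $z$ near $p$ there is $q'$ near $q$ with $(z_A,q')\in\operatorname{aff}G_D$. If $z'$ is near $p$ and $z'\equiv_{B+\mathbb Ra}z$, then also $(z'_A,q')\in\operatorname{aff}G_D$. Both points are close to $(p_A,q)$, so they lie in $G_D$, and $(z,z')\in W$. Lemma 4(a) now applies.

Since $A$ is irreducible, $A=B+\mathbb Ra$. The argument for $W$ is symmetric in $A$ and $C$, so $A'=B+\mathbb Rc$ is also a factor. The relation

$$E=\{(z,z')\mid\exists u\in G:\ u\equiv_Az,\ u\equiv_{A'}z'\}=\{(z,z')\mid z\equiv_Bz',\ a(z)=c(z')\}$$

induces an affine bijection $P_A\to P_{A'}$ over $P_B$. Conjugation by $E$ matches the factors in $A$ with those in $A'$. Hence $A'$ is thin and $A'^-=B$. The bijection also matches their sliders. After scaling $\varphi$, we have $\varphi=t'-t$ for matched sliders $t,t'$ with the same $w$.

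It remains to prove $t\approx t'$. By lemma 4(b), the function $m(z)=\max\{t'(u)\mid u\equiv_Az\}$ lies in $A$. Since $t\le m\le w$, the function $w-m$ vanishes on the facet $t=w$ of $P_A$. So $w-m=\lambda(w-t)$ with $0\le\lambda\le1$, and $\lambda\ne1$ because $t'\ne t$.

The face $\{t'=m\}$ of $P$ maps onto the subset $(1-\lambda)w\le t'\le w$ of $P_{A'}$. This subset must be a face, so $\lambda=0$. Thus $t'$ takes exactly the values in $[t(z),w(z)]$ on the $\equiv_A$-class of $z$. The first set in (4) is therefore the relation

$$L=\{(z,z')\mid\exists u\in P:\ u\equiv_Az,\ u\equiv_{A'}z'\}.$$

The second is the relation $\{(z,z')\mid\exists u,u':\ (z,u')\in E,\ (u,u')\in L,\ (u,z')\in E\}$. □

By a *path* we mean a right-continuous function on $[0,1)$ with finitely many steps. Its successive values are affinely independent exactly when its jump vectors are linearly independent.

**Lemma 6.** *There is a path $\gamma$ in $P$ with mean $p$ such that the successive values of each coordinate $\gamma_i$ are affinely independent points of $S$.*

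*Proof.* We treat the irreducible factors $A$ in order of dimension. For each we construct a path $\gamma_A$ with the following properties, where $B=A^-$.

1. Its values are vertices of $P_A$, its mean is $p_A$, and it projects to the path $\gamma_B$ given by the claim below.
2. Its jumps at the times when $\gamma_B$ does not jump are linearly independent.
3. If $A$ is thin with positive slider $t$, then for some $\tau$ we have $t=0$ along the path before time $\tau$, and $t=w$ from time $\tau$ on.

*Claim.* Suppose that all irreducible factors in a factor $D$ have been treated. Then there is a unique path $\gamma_D$ in $\operatorname{aff}P_D$ projecting to all their paths. Its values are vertices of $P_D$, its mean is $p_D$, and its jumps are linearly independent.

The claim is trivial for $D=\mathbb R$. Otherwise use induction and a splitting (3). The paths $\gamma_A$ and $\gamma_C$ both project to $\gamma_B$. By (2) they combine into a unique path $\gamma_D$, whose mean is $p_D$.

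We check the inequalities of lemma 5 along $\gamma_D$. Those of kind (i) hold by property 1. For kind (ii), $\varphi$ is a difference of two positive sliders with the same $w$, because $t'-t=\bar t-\bar t'$. By property 3, $\varphi$ does not change sign along the path. Its mean is $\varphi(p)>0$, so it is nonnegative. Thus $\gamma_D$ lies in $P_D$. Its values are vertices, since their images in $P_A$ and $P_C$ are vertices.

Consider a linear dependence among the jumps of $\gamma_D$. Projecting to $P_C$ shows that the coefficients vanish at all times when $\gamma_C$ jumps. At the remaining times $\gamma_B$ does not jump, so those coefficients vanish by property 2. This proves the claim.

Now we construct $\gamma_A$ from $\gamma_B$. If $A$ is thin, define it by property 3, choosing $\tau$ so that $\int_\tau^1w(\gamma_B(\theta))\,d\theta=t(p)$. This is possible because $0<t(p)<w(p)$. Properties 1 and 2 are immediate.

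Otherwise, let $\gamma_B$ take the values $y_0,\dots,y_m$ on intervals of lengths $\lambda_0,\dots,\lambda_m$. Let $\Phi(y)$ be the fibre of $P_A$ over $y\in P_B$. By lemma 4(b), every affine function has the same minimum on $\Phi(p_B)$ as on $\sum_j\lambda_j\Phi(y_j)$, so these two sets are equal. Each $\Phi(y_j)$ is a face of $P_A$. Hence $p_A$ is a convex combination of vertices of $P_A$ with total weight $\lambda_j$ in $\Phi(y_j)$.

Choose such a combination with minimal support. Let $\gamma_A$ visit its points fibre by fibre, each for a time equal to its weight. A dependence among the jumps inside the fibres would give a nonzero change of weights that preserves the mean and the weight of every fibre. This would let us reduce the support, so property 2 holds.

Finally, let $\gamma=\gamma_D$, where $D$ consists of all affine functions. Then $\gamma_i=\gamma_{A_i}$. The polytope $P_{A_i}$ is a projection of $P$, so it is a relation and its vertices lie in $S$. □

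We can now finish the proof of theorem 3. Let $X\subset Q$ be finite, and let $p$ list its points. Lemma 6 gives ordered lists for the points of $X$ such that $\rho_\theta(p)\in P$ for all $\theta$.

Suppose a tuple $(p_{i_1},\dots,p_{i_r})$ lies in a relation $R$. Then $\{z\mid(z_{i_1},\dots,z_{i_r})\in R\}$ is a relation containing $p$, so it contains $P$. Thus these lists preserve all relations on tuples from $X$.

Each point of $Q$ has only finitely many possible lists. By compactness of a product of finite sets, one choice of lists works for all $X$. This is the required rounding. □

## 3 Ordered triangulations

The rounding in theorem 3 need not depend continuously on the point. In the two cases of most interest it can be chosen from a finite list.

**Theorem 7.** *Suppose that all terms of $\Gamma$ are finite-valued, or that $\dim Q=1$. Then $\Gamma$ is $S$-integral if and only if there is an ordered triangulation of $Q$ with vertices in $S$ with respect to which every $f\in\Gamma$ is a Lovász extension.*

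The assumption cannot be dropped, even if new vertices are permitted. The following is proved in Appendix A.

**Proposition 8.** *There is an $S$-integral language of constraints on a four-dimensional polytope whose terms are not all Lovász extensions with respect to any one ordered triangulation, whatever its vertex set.*

The "if" part of theorem 7 follows from theorem 3. For the converse let $\Gamma$ be $S$-integral, and assume first that its terms are finite-valued.

**Pieces and heights** Let a relation $U\subseteq Q^n$ be the image of $\arg\min(F-\ell)$ under a map with distinct indices. Minimizing $F-\ell$ over the other variables gives a finite polyhedral function on $Q^n$. Its cells are relations, and $U$ is one of them. So

$$U\text{ is a member of a subdivision of }Q^n\text{ into relations.} \tag{5}$$

Choose such a subdivision for each nonempty unary relation, and take their common refinement. Call its members, of all dimensions, *pieces*. Pieces are relations, and every relation contained in a piece is a face of that piece.

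Let $\ell$ and $\ell'$ be affine maps of pieces $C$ and $C'$ onto $[0,1]$. Write $\ell\approx\ell'$ if $\{\ell(x)\le\ell'(y)\}$ and $\{\ell(x)\ge\ell'(y)\}$, as subsets of $C\times C'$, are both relations. Call $\ell$ a *height* if $\ell\approx\ell$. By composition, $\ell\approx\ell'$ implies that both are heights, and $\approx$ is an equivalence on the finitely many heights.

We have $\ell\not\approx1-\ell$, because $\{\ell\le\frac12\}$ is not a face. So we can declare one of each pair $\ell,1-\ell$ *positive*, consistently with $\approx$.

If $v$ is a vertex of $C$, then $\{x\in C\mid\ell(x)\le\ell(v)\}$ is a relation and hence a face. Therefore heights take only the values $0$ and $1$ at vertices. It follows that the restriction of a height to a face is either constant or an equivalent height.

**Lemma 9.** *Let $C_1,\dots,C_n$ be pieces, and let $R$ be a relation of full dimension in $C_1\times\dots\times C_n$. Then $R$ is defined within this product by inequalities $\ell(x_i)\le\ell'(x_j)$, where $i\ne j$ and $\ell\approx\ell'$ are heights on $C_i$ and $C_j$.*

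*Proof.* The points of $R$ that lie in no relation of smaller dimension are dense in $R$. Their smallest relations are finitely many, are full-dimensional, and cover $R$. So every facet inequality $\varphi\ge0$ of $R$ is a facet inequality of one such smallest relation $P$.

The $i$th projection of $P$ is a full-dimensional relation in $C_i$, so it equals $C_i$. Each irreducible factor of $P$ lies in some $A_i$, and $A_i\cap A_j=\mathbb R$ for $i\ne j$.

If $\varphi\in A_i$ for some $i$, then $\varphi\ge0$ holds on the whole product. Otherwise lemma 5 gives $\varphi=t'-t$ with $t\approx t'$, where the two thin factors lie in $A_i$ and $A_j$ with $i\ne j$. Then $B=\mathbb R$ and $w=1$ in (4). Projecting the relations (4) to the coordinates $z_i,z'_j$ shows that $t$ and $t'$ are equivalent heights. □

**Lemma 10.** *Each piece $C$ has a vertex $v(C)$ at which all positive heights on $C$ vanish. These vertices can be chosen so that $v(G)=v(C)$ whenever a face $G$ of $C$ contains $v(C)$.*

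*Proof.* Let $v$ be a vertex minimizing the sum of the positive heights on $C$. Suppose that $\ell(v)=1$ for one of them. Then some edge $vu$ has $\ell(u)=0$. A positive height that is nonconstant on this edge restricts to a positive height there, so it agrees with $\ell$ on the edge. The sum is therefore smaller at $u$, a contradiction. Thus the set $M(C)$ of vertices at which all positive heights vanish is nonempty.

Next we show that a height $\ell$ on a face $G$ extends to a height on $C$. The relation $L=\{\ell(x)\le\ell(y)\}\subseteq G^2$ is not contained in the diagonal, so (5) applies to it. Intersect the resulting subdivision with $C\times G$. Then $L$ is a face of a relation $R$ of full dimension in $C\times G$. Since $L$ has full dimension in $G^2$, we get $L=R\cap G^2$.

By lemma 9, taking complements where necessary, $R$ is defined by inequalities $\ell_1(x)\le\ell_2(y)$ with $\ell_1$ a height on $C$ and $\ell_2$ a height on $G$. One of them defines the facet $\ell(x)=\ell(y)$ of $L$. So on $G^2$ we have $\ell_1(x)-\ell_2(y)=\kappa(\ell(x)-\ell(y))$ with $\kappa>0$. Both $\ell$ and $\ell_2$ have range $[0,1]$, which gives $\ell_2=\ell$ and $\ell_1|_G=\ell$.

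Hence the positive heights on $G$ are exactly the nonconstant restrictions of the positive heights on $C$. It follows that $M(G)=M(C)\cap G$ whenever the right-hand side is nonempty. Fix a linear order on $S$, and let $v(C)$ be the first element of $M(C)$. □

We now use the pulling construction [4]. In order of dimension, triangulate each piece $C$ by taking cones with apex $v(C)$ over the simplices in the faces that do not contain $v(C)$. Put the apex first in the order of each cone. By lemma 10 and induction, the ordered triangulation of $C$ restricts to that of each face. We obtain an ordered triangulation of $Q$ with vertices in $S$. Let $\rho$ be its rounding.

By the same induction, a positive height $\ell$ on $C$ is nondecreasing along every ordered simplex in $C$. It takes only the values $0$ and $1$ at the vertices. So for $x\in C$ we have $\rho_\theta(x)\in C$ and

$$\ell(\rho_\theta(x))=\begin{cases}0&\text{if }\theta<1-\ell(x),\\ 1&\text{otherwise.}\end{cases} \tag{6}$$

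The inequalities of lemma 9 can be written with positive heights, so (6) shows that $\rho_\theta$ preserves them. Every $\boldsymbol x\in Q^n$ lies in a full-dimensional intersection of a cell of $f$ with a product of pieces. This intersection contains all the points $\rho_\theta(\boldsymbol x)$, and $f$ is affine on it. This proves (1).

**The case of a segment** Now let $\dim Q=1$, with infinite values allowed. Let $S_0\subseteq S$ be the set of coordinates of vertices of relations. Each singleton in $S_0$ is a relation.

Add the term $\sum_{s\in S_0}|x-s|$ to $\Gamma$. A vertex of a new instance is a vertex of an old cell with some coordinates fixed at points of $S_0$. So the new language is $S_0$-integral. The segments between consecutive points of $S_0$ are now relations.

For affine bijections $\ell,\ell'$ of such segments onto $[0,1]$, write $\ell\sim\ell'$ if $\{\ell(x)=\ell'(y)\}$ is a relation. This is an equivalence. We have $\ell\not\sim1-\ell$, because the midpoint of a segment is not in $S_0$. Choose positive maps consistently with $\sim$, and order each segment so that its positive map increases. Then (6) holds.

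Let $P$ be the smallest relation containing a given point. Its coordinate projections are points of $S_0$ or segments as above. Its irreducible factors are the spaces $A_i\ne\mathbb R$, and by distributivity the distinct ones are independent modulo constants. So $\operatorname{aff}P$ is defined by fixing coordinates and by equations $\ell(x_i)=\ell'(x_j)$ with $\ell\sim\ell'$. By lemma 5, each facet is a bound on one coordinate or an inequality $\ell(x_i)\le\ell'(x_j)$ with $\ell\sim\ell'$. By (6), $\rho_\theta$ preserves all these conditions, and hence all relations. This completes the proof of theorem 7. □

## 4 Pseudo-boolean relaxations and bisubmodularity

Let $Q=[0,1]$ and $S_k=\{0,\frac1k,\dots,1\}$. An orientation $o$ of the $k$ segments of this grid is an ordered triangulation. Let $\Gamma_o$ be the set of all terms that are Lovász extensions with respect to it.

**Corollary 11.** *(a) The maximal $S_k$-integral languages containing the constraints $x=\gamma$ for $\gamma\in S_k$ are the languages $\Gamma_o$. There are exactly $2^{k-1}$ of them.*

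*(b) Such a language contains the constraint $x=1-y$ if and only if $o$ is invariant under reflection in $\frac12$. There are $2^{k/2-1}$ of these for even $k$, and none for odd $k$.*

*Proof.* Apply theorem 7. Formula (1) for the constraint $x=\gamma$ forces $\gamma$ to be a vertex of the triangulation. So every $S_k$-integral language containing these constraints lies in some $\Gamma_o$.

Reversing all segments amounts to the substitution $\theta\mapsto1-\theta$, so it leaves $\Gamma_o$ unchanged. Now take two segments, with affine bijections $\ell,\ell'$ onto $[0,1]$ that increase along $o$. The constraint $\ell(x)=\ell'(y)$ on their product belongs to $\Gamma_{o'}$ exactly when $o'$ agrees with $o$ on both segments or on neither. Thus $\Gamma_o\subseteq\Gamma_{o'}$ only if $o'$ is $o$ or its reverse. This proves (a).

The constraint $x=1-y$ satisfies (1) exactly when $\rho_\theta(1-x)=1-\rho_\theta(x)$ for all $x$ and $\theta$. This gives (b). □

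The monotone orientation corresponds to L$^\natural$-convex functions, and the alternating one to UJ-convex functions [5, 7]. For $k=2$, part (b) leaves a single language, which is the bisubmodular one of [12].

**Remark** For general $k$ it is necessary to consider sums. Take the constraint $12\boldsymbol x=(0,2,4)+\boldsymbol y$ with $\boldsymbol y\ge0$ and $y_1+y_2+y_3=1$. Any set of constraints $x_i=x_j$, $x_i=1-x_j$ and $x_i=\gamma\in S_{12}$ cuts this triangle in a face, possibly empty. Yet it belongs to no $\Gamma_o$. At its centre, each $y_i$ would be rounded to $1$ on the first or the last third of $[0,1)$, and three such intervals cannot be disjoint.

**Two constraints suffice** We return to a single function. Rescale $[0,1]$ to $[-1,1]$, so that half-integral points become integral. A function $h$ on $\{-1,0,1\}^n$ is *bisubmodular* if

$$h(\boldsymbol x\sqcap\boldsymbol y)+h(\boldsymbol x\sqcup\boldsymbol y)\le h(\boldsymbol x)+h(\boldsymbol y)\qquad\forall\,\boldsymbol x,\boldsymbol y.$$

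Here $\boldsymbol x\sqcup\boldsymbol y=\operatorname{sign}(\boldsymbol x+\boldsymbol y)$, while $\boldsymbol x\sqcap\boldsymbol y$ keeps the common entries and sets the others to $0$.

The hyperplanes $x_i=\pm x_j$ and $x_i=0$ cut the cube into a triangulation $\Sigma$. Its simplices are spanned by the chains of $\{-1,0,1\}^n$ in the product of the orders $0\prec\pm1$. Qi [17] proved that $h$ is bisubmodular if and only if its extension that is affine on each simplex of $\Sigma$ is convex. This is the Lovász extension of $h$.

**Theorem 12.** *Let $f:[0,1]^n\to\mathbb R$ be half-integral, and suppose that it stays half-integral under any one or two constraints of the types $x_i=x_j$, $x_i=1-x_j$ and $x_i=\frac12$. Then $f$ is the Lovász extension of a bisubmodular function. The statement is false if only single constraints are considered.*

*Proof.* For the last assertion take $f=\max(0,x_1+x_2+x_3-2)$. Its vertices are integral. Up to symmetry, the single constraints give $\max(0,2x+y-2)$, the zero function and $\max(0,x+y-\frac32)$, all of which are half-integral. But $x_1=x_2=x_3$ produces the vertex $\frac23$, so $f$ is not totally half-integral.

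For the first assertion, work in $[-1,1]^n$. By Qi's theorem it suffices to show that every cell $P$ of $f$ is a union of simplices of $\Sigma$. The only integral points of a simplex $\sigma\in\Sigma$ are its vertices. So it suffices to show that all polytopes $P\cap\sigma$ are integral.

Suppose not, and choose $P$ of least dimension $m$ such that some $P\cap\sigma$ has a nonintegral vertex $\boldsymbol x$. The proper faces of $P$ are then unions of simplices, and $\boldsymbol x\in\operatorname{relint}P$. Replacing $\sigma$ by a face, we may assume $\boldsymbol x\in\operatorname{relint}\sigma$. Hence $\operatorname{aff}P\cap\operatorname{aff}\sigma=\{\boldsymbol x\}$.

Delete the coordinates that are identically $1$ or identically $-1$ on $P$. Now $\boldsymbol x$ is interior to the cube, so $\operatorname{aff}\sigma$ is an intersection of hyperplanes $x_i=\pm x_j$ and $x_i=0$. Some $m$ of these cut $\operatorname{aff}P$ down to $\boldsymbol x$, which makes $\boldsymbol x$ a vertex of $f$ under $m$ constraints. Therefore $m\ge3$. Also $\boldsymbol0\notin P$, because $\boldsymbol0\in\operatorname{aff}\sigma$ and $\boldsymbol x\neq\boldsymbol0$.

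Every simplex of $\Sigma$ contains the centre of the smallest face of the cube that contains it. The same is then true of each facet $G$ of $P$. Let $c^G\in G$ be this centre, and let $I_G\ne\varnothing$ be its support. For $i\in I_G$, the inequality $c^G_iz_i\le1$ defines the facet $G$. In particular, distinct facets can share an index only with opposite signs, and intersecting facets share no index.

Each $G$ meets another facet $G'$. All the functions $c_i^Gz_i$ with $i\in I_G$ equal $1$ on $G$ and vanish at $c^{G'}$. So they coincide on $P$. Call this common function $u_G$.

Suppose that distinct facets $G,H$ share an index. Then $u_H=-u_G$, so $u_G(c^H)=u_H(c^G)=-1$. This forces $c^H=-c^G$, and hence $\boldsymbol0\in P$, which is false.

The supports $I_G$ are therefore pairwise disjoint, and the points $c^G$ are linearly independent. So $P$ has at most $m+1$ facets. It is thus a simplex, and the points $c^G$ span its affine hull. The identity $\sum_Gu_G=1$ holds at each $c^G$, so it holds on $P$. At the vertex opposite to $G$ it gives $u_G=1-m\le-2$. This is impossible in the cube. □

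## 5 Conclusions and future work

Convex relaxations whose sums have vertices in a fixed finite set are exactly the Lovász extensions with respect to a common threshold rounding. For finite-valued terms, and for all pseudo-boolean languages, the rounding comes from an ordered triangulation. In the half-integral case, bisubmodularity is already forced by pairs of constraints.

Two questions remain open. Our finite test assumes that $S$ is given, and we do not know whether the existence of a suitable $S$ is decidable for a finite rational polyhedral language. It would also be useful to know which ordered triangulations give persistency in the multi-label case.

## Appendix A: Proof of proposition 8

The example is a cone over a twisted prism of the kind introduced by Schönhardt [19]. Use coordinates $(\lambda,\mu,y)\in\mathbb R^2\times\mathbb C$. For $k\in\mathbb Z/3$ let $a_k=e^{2\pi ik/3}$ and $b_k=e^{i\pi/4}a_k$. Let $S$ consist of the origin $\boldsymbol0$ and the six points $(1,0,a_k)$ and $(0,1,b_k)$, and let $Q=\operatorname{conv}S$.

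Let $U_k$ be the 4-simplex spanned by $\boldsymbol0$ and the four points with indices $k$ and $k+1$. Its fibre over $(\lambda,\mu)$ is the parallelogram $\lambda[a_k,a_{k+1}]+\mu[b_k,b_{k+1}]$, of area $3\lambda\mu/\sqrt2$. Two of these parallelograms share a corner. At that corner they lie in sectors of angle $\pi/4$ that differ by a rotation through $\pi/3$, so they have no other common point. Hence the simplices $U_k$ meet pairwise in common faces.

Let $\Gamma$ consist of the constraints $x\in U_k$ and the constraints $\ell(x)=\ell'(x')$ for $\ell,\ell'\in\{\mu,\lambda+\mu\}$.

**The language is $S$-integral** To a point of $\bigcup_kU_k$ assign the vertices of the smallest face of a $U_k$ containing it. To any other point assign any affinely independent subset of $S$ that has the point in the relative interior of its convex hull. List $\boldsymbol0$ first, then the points with $\lambda=1$, and then those with $\mu=1$. Both $\mu$ and $\lambda+\mu$ are 0/1-valued and nondecreasing along every list, so they satisfy (6). The rounding therefore preserves all the constraints, and theorem 3 applies.

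**No ordered triangulation works** Suppose that the rounding $\rho$ of an ordered triangulation $T$ preserves the constraints. Then each $U_k$ is a union of simplices of $T$. Moreover, there are functions $r_\theta$ with $\ell(\rho_\theta(x))=r_\theta(\ell(x))$ for both $\ell=\mu$ and $\ell=\lambda+\mu$.

Let $v$ be a neighbour of $\boldsymbol0$ in $T$ with $\mu(v)>0$, and let $s>0$ be small. Rounding the point $sv/\ell(v)$ shows that the values of $\theta\mapsto r_\theta(s)$ are exactly $0$ and $\ell(v)$. This holds for both choices of $\ell$, so $\lambda(v)=0$. Thus every neighbour of $\boldsymbol0$ has $\lambda=0$ or $\mu=0$.

The 4-simplices of $T$ at $\boldsymbol0$ generate cones that triangulate the cone over $Q$, with the cones over the $U_k$ as subcomplexes. Each of these simplicial cones has $j\in\{1,2,3\}$ generators with $\mu=0$ and $4-j$ generators with $\lambda=0$. Its fibre over $(\lambda,\mu)$ has area $c\lambda^{j-1}\mu^{3-j}$ for some $c>0$. So the area of the part of the fibre of $Q$ outside the three parallelograms is a polynomial in $\lambda,\mu$ with nonnegative coefficients.

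The fibre of $Q$ is $\lambda\operatorname{conv}\{a_k\}+\mu\operatorname{conv}\{b_k\}$. By the mixed area formula, the coefficient of $\lambda\mu$ in its area is a sum over the edges of the first triangle. Each edge contributes its length $\sqrt3$ times a value of the support function of the second triangle, which is at most $1$. After removing the three parallelograms, the coefficient is therefore at most $3\sqrt3-9/\sqrt2<0$. This is a contradiction. □
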